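\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\dx}{\partial_x}
\newcommand{\dy}{\partial_y}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\title[Blow-up for DKG in 1d]{Finite time blow-up for the Dirac-Klein-Gordon system in one dimension below the charge class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Dirac-Klein-Gordon system in one dimension is locally well-posed for spinors in $H^s$ with $s>-\frac12$, and globally well-posed for $s\ge0$. We prove that for $s>-\frac12$ close to $-\frac12$, and for all values of the masses, some of the local solutions blow up in finite time. Hence the thresholds for local and for global well-posedness are different. In the massless case the data which blow up are dense.
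\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the Dirac-Klein-Gordon system
\begin{equation}\label{DKG}
\left\{
\begin{aligned}
& (i\gamma_0\partial_{t}+\gamma_1\dx)\psi+m\psi=\phi \psi, \\
& (\partial_t ^2-\dx ^2 + M^2) \phi = \psi ^{\ast} \gamma _0 \psi, \\
& (\psi,\phi,\partial_t\phi)|_{t=0}=(\psi_0,\phi_0,\phi_1),
\end{aligned}
\right.
\end{equation}
for a spinor $\psi:\R^{1+1}\to\C^2$ and a scalar field $\phi:\R^{1+1}\to\R$. The masses $m,M$ are nonnegative, and
\[
\gamma_0 = \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix}, \qquad
\gamma _1 = \begin{pmatrix} 0 & -i \\ i & 0 \end{pmatrix}.
\]
The data are taken in $\mathcal H^{s,r}=H^s(\R)\times H^r(\R)\times H^{r-1}(\R)$. The charge $\|\psi(t)\|_{L^2}^2$ is conserved, but it is infinite for general data when $s<0$. We ask whether every local solution is nevertheless global.

\subsection{Known results}
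Chadam \cite{Ch} proved that regular data give global solutions. The regularity was lowered in many papers, among them \cite{Bou,P,ST}. Machihara, Nakanishi and Tsugawa \cite{MNT} then proved local well-posedness in $\mathcal H^{s,r}$ for
\begin{equation}\label{region}
s>-\tfrac12,\qquad |s|\le r\le s+1,
\end{equation}
and global well-posedness in the part $s\ge0$ of this region. We use their local theorem in the following form. Each datum has a neighborhood and a time $T>0$ for which the solution map is continuous into $C([0,T];\mathcal H^{s,r})$, and this map agrees with the classical one on smooth data. So each datum has a maximal existence time $T^*\in(0,\infty]$, and the solution on $[0,\tau]$ depends continuously on the data whenever $\tau<T^*$.

The problem is ill-posed at every $(s,r)$ outside \eqref{region}. The last case, $(s,r)=(-\frac12,\frac12)$, was settled by Machihara and Okamoto \cite{MO}, where the other cases are reviewed. The local classification is therefore complete.

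\subsection{Previous results below the charge class}
For $s<0$ the global problem has been approached through almost conservation of the charge. Selberg \cite{S} used the frequency decomposition of Bourgain \cite{Bo} to prove global well-posedness for $s>-\frac18$ and suitable $r$. Tesfahun \cite{T} enlarged the range of $r$ by the $I$-method of \cite{CKSTT}. The best result known to us is that of Candy \cite{Ca}, which covers
\[
-\tfrac16<s<0,\qquad s-\tfrac14+\sqrt{(s-\tfrac14)^2-s}<r\le s+1 .
\]
These results leave open whether global well-posedness holds in the whole region \eqref{region}. Scaling suggests no obstruction, since the scaling critical regularity of the spinor is $s=-1$.

\subsection{Main theorem}
We show that the answer is negative. Throughout the paper
\[
a=\tfrac12-10^{-3}.
\]

\begin{thm}\label{main}
Let $m,M\ge0$ and $\tau>0$. There exist $\phi_0,\phi_1\in C_c^\infty(\R)$ and a compactly supported $\psi_0\in H^{-a}(\R)$, smooth away from one point and with $\|\psi_0\|_{H^{-a}}<\tau$, such that the following hold.
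\begin{enumerate}
\item[(i)] There are $\psi_0^{(k)}\in C_c^\infty(\R)$ converging to $\psi_0$ in $H^{-a}$, and times $t_k\in(0,\tau)$, for which the global smooth solutions with data $(\psi_0^{(k)},\phi_0,\phi_1)$ satisfy
\[
\|\phi^{(k)}(t_k)\|_{L^2}\to\infty .
\]
\item[(ii)] For every $(s,r)$ in \eqref{region} with $s\le-a$, the solution of \eqref{DKG} in $\mathcal H^{s,r}$ with data $(\psi_0,\phi_0,\phi_1)$ has $T^*\le\tau$.
\end{enumerate}
\end{thm}

\begin{cor}\label{dense}
Let $m=M=0$, and let $(s,r)$ satisfy \eqref{region} and $s\le-a$. Then the data with $T^*<\infty$ are dense in $\mathcal H^{s,r}$. In particular, there are arbitrarily small data which blow up.
\end{cor}

Thus \eqref{DKG} has blow-up solutions in spaces where it is subcritical and locally well-posed, although all solutions of finite charge are global. By (i), no a priori bound can hold in these spaces, so no refinement of the almost conservation laws can reach the local threshold. We have not optimized the number $a$, and we do not determine the global threshold. For $r=s+1$ it lies between $-a$ and $-\frac16$.

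We outline the proof. We work in null coordinates $(\alpha,\beta)$, as in \cite{MNT}, and regard $\beta$ as time. The incoming right-moving part of the spinor can be prescribed freely, and we use it as a control acting on a large left-moving scalar wave $\Phi(\alpha)$. A spinor packet of charge $Q$ and $\beta$-frequency $\xi$ which crosses this wave changes it by about $-(Q/\xi)\int\Phi\,d\alpha$. Data bounded in $H^{-a}$ have $Q\lesssim|\xi|^{2a}\ll|\xi|$, so the direct effect is negligible.

The main observation is that a zero of $\Phi$ can be used to lower the frequency of a packet without changing its charge. In a constant potential $V$, the frequencies $\eta$ and $\xi$ in the two null directions satisfy $\eta\xi=V^2$. Near a zero of $\Phi$, a very weak control changes $V$ by a large factor. So we raise $V$ slightly, load a packet into a short interval near the zero, lower $V$, and let the packet leave with the same $\eta$ and a much smaller $\xi$. Repeating this, we apply the exponential of a Volterra operator to $\Phi$ at a very small cost. Three such operations produce a much larger wave with a new zero, and the process restarts on a smaller scale. The main technical point is to control the charge which the packets leave behind. This is done by an identity whose leading term has a favorable sign exactly when the wave is amplified.

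The general scheme, in which infinitely many small layers are each amplified by the previous ones, is familiar from the work of C\'ordoba, Mart\'inez-Zoroa and Zheng \cite{CMZ} on the Euler equations; see also the exposition \cite{Z}. Low regularity blow-up for the periodic Zakharov system was recently found by Wang \cite{W}, in that case below the endpoint of the local theory.

\section{Proof of Theorem \ref{main}}

\subsection{Preliminaries and iteration setting}
Let $\psi_1,\psi_2$ be the components of $\psi$, and put
\[
u=\psi_1-\psi_2,\quad v=\psi_1+\psi_2,\quad V=\phi-m,\quad \alpha=\tfrac{t+x}2,\quad \beta=\tfrac{t-x}2 .
\]
Then \eqref{DKG} becomes
\begin{equation}\label{null}
\partial_\alpha u=-iVv,\qquad \partial_\beta v=-iVu,\qquad \partial_\alpha\partial_\beta V=\Re(u\bar v)-M^2(V+m).
\end{equation}
Until Section \ref{sec:end}, the letters $x$ and $y$ denote rescaled versions of $\alpha$ and $\beta$. Let $D\ge1$ and $I=[-D,1]$. We study, on $I\times[0,\ell]$, the characteristic problem
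\begin{equation}\label{G}
\left\{
\begin{aligned}
&\dx u=-iVv,\qquad \dy v=-iVu,\qquad \dx\dy V=\Re(u\bar v)-\nu V+h,\\
&(u,V)|_{x=-D}=(f,0),\qquad (v,V)|_{y=0}=(v_0,\Phi).
\end{aligned}
\right.
\end{equation}
Here $\nu\ge0$ is a constant and $h$ is a given bounded real function on $I\times[0,\infty)$. A \emph{state} is a pair $(v_0,\Phi)\in L^2(I;\C)\times H^1(I;\R)$ with $\Phi(-D)=0$. We call $f\in L^2(0,\ell)$ a \emph{control of duration} $\ell$, and say that it \emph{leads to} the state $(v_+,\Phi_+)=(v,V)|_{y=\ell}$. The symbol $\|\cdot\|$ denotes the $L^2$ norm in one variable, and
\[
\|(u,v)\|_S=\|u\|_{L^\infty_xL^2_y}+\|v\|_{L^\infty_yL^2_x}.
\]

We first treat the two Dirac equations with a given bounded real potential $V$. Since $u=f-i\int_{-D}^xVv\,dx'$, they form a linear ordinary differential equation for $v$ in $L^2(I)$. The identity $\dx|u|^2+\dy|v|^2=0$ gives
\begin{equation}\label{charge}
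\int_0^y|u(x,y')|^2dy'+\int_{-D}^x|v(x',y)|^2dx'=\int_0^y|f|^2dy'+\int_{-D}^x|v_0|^2dx'.
\end{equation}
If forcing terms $bv^\circ$ and $bu^\circ$ are added to the first and the second equation, the same computation and the Cauchy-Schwarz inequality give
\begin{equation}\label{forced}
\|(u,v)\|_S\le C\big(\|f\|+\|v_0\|+\sqrt D\,\|b\|_{L^2_yL^\infty_x}\|(u^\circ,v^\circ)\|_S\big).
\end{equation}
Let $\pi$ be the measure $(D+1)^{-1}dx$ on $I$ plus a unit mass at $x=1$. Put
\[
\omega(x)=\pi([x,1])\in[1,2],\qquad \langle v,w\rangle_\omega=\int_I\omega v\bar w\,dx,\qquad N(v)^2=\langle v,v\rangle_\omega .
\]
Integrating \eqref{charge} against $\pi$, we obtain
\begin{equation}\label{weighted}
N(v(\cdot,\ell))^2+\int\|u(x,\cdot)\|^2d\pi(x)=N(v_0)^2\qquad\text{if }f=0 .
\end{equation}
For the wave equation we use
\begin{equation}\label{bil}
\|u\bar v\|_{L^2_yL^1_x}\le\|u\|_{L^2_{x,y}}\|v\|_{L^\infty_yL^2_x},\qquad
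\|u\bar v\|_{L^2_xL^1_y}\le\|u\|_{L^\infty_xL^2_y}\|v\|_{L^2_{x,y}}.
\end{equation}

\begin{lem}\label{lem:exist}
For every state and every control, \eqref{G} has a unique solution with $V$ continuous and $\|(u,v)\|_S<\infty$. It satisfies $\dy V\in L^2_yL^\infty_x$ and $\dx V\in C_yL^2_x$. The final state depends continuously on $(f,v_0,\Phi)\in L^2\times L^2\times H^1$. The solution on $[-D,x]\times[0,y]$ depends only on the data on the sides of this rectangle.
\end{lem}

\begin{proof}
Given a continuous $V$, solve the Dirac equations and form
\[
\Phi+\int_{-D}^x\int_0^y(\Re(u\bar v)-\nu V+h).
\]
By \eqref{charge}, \eqref{forced} and \eqref{bil}, this map is a contraction in the uniform norm if $\ell$ is small in terms of $D$, $\nu$ and $\|f\|+\|v_0\|$. By \eqref{charge} the argument can be repeated with steps of a fixed length. The other assertions follow from the same estimates.
\end{proof}

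The construction depends on a small parameter $\eps$. We set
\[
\vr=\eps^{-1/100},\qquad Q=\eps^{57},
\]
and until Section \ref{sec:end} we assume
\begin{equation}\label{standing}
D\le\eps^{-\sigma},\qquad \nu\le\eps^{118},\qquad |h|\le\eps^{118}.
\end{equation}
We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$ with $C$ independent of $\eps$ and $D$. We write $X\lessapprox Y$ or $X=O^*(Y)$ if $X\lesssim D^cY$ with an absolute exponent $c$. Only finitely many such exponents occur, and the absolute constant $\sigma\in(0,10^{-3})$ is chosen so small that $D^c\le\vr^{1/2}$ for all of them. Implicit constants may depend on those in the hypotheses, and $\eps$ is always small in terms of these constants.

A state is \emph{admissible} if $\|\Phi\|_{L^\infty}\lesssim1$ and $\|v_0\|\lesssim\vr\sqrt Q$. Suppose that the state is admissible, $\|f\|\lesssim\sqrt Q$ and $\ell\le\eps^{-113}$. Then
\begin{equation}\label{apriori}
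\|\dy V\|_{L^2_yL^\infty_x}\lessapprox\vr^2Q,\qquad
\sup_{y\le\ell}\|V(\cdot,y)-\Phi\|_{H^1}\lessapprox\vr^2Q\sqrt\ell .
\end{equation}
Indeed, as long as $|V|\le\|\Phi\|_{L^\infty}+1$, this follows by integrating the third equation in $x$ or in $y$ and using \eqref{charge}, \eqref{bil} and $\eps^{118}\sqrt\ell\le Q$. Since $\vr^2Q\sqrt\ell\le\eps^{0.48}$, the bound on $|V|$ persists by continuity.

Controls are extended by zero and measured in $\dot H^{-a}(\R)$. We have
\begin{equation}\label{cost}
\|f\|_{\dot H^{-a}}\lesssim\ell^a\|f\|\quad(f\in L^2(0,\ell)),\qquad
\|F'\|_{\dot H^{-a}}\lesssim\|F\|^a\|F'\|^{1-a}.
\end{equation}
The first bound follows by splitting the frequencies at $1/\ell$ and using $|\hat f|\le\sqrt\ell\|f\|$. The second is interpolation.

Finally, for $z\in I$ and $K\in\R$ we put
\[
\cT_z\Phi(x)=\one_{x>z}\int_z^x\Phi(x')\,dx',\qquad E_{z,K}=\exp(K\cT_z).
\]

\subsection{Three elementary controls}
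A \emph{window} is an interval $W=[x_W,x_W+\eps^{21}]\subset I$. The first control makes a small prescribed change of the potential at one point.

\begin{lem}[Shift]\label{lem:shift}
Let $(v_0,\Phi)$ be admissible, and let $x_0\in I$ satisfy $|\int_{-D}^{x_0}\Phi|\ge\frac1{10}$. Let $b\in\R$ and $|b-\Phi(x_0)|+\eps^2\le\kappa\le\eps^{1/4}$. Then there is $F\in H^1_0(0,\eps^2)$ with
\[
\|F\|^2\lesssim\kappa\eps^{61},\qquad\|F'\|^2\lesssim\kappa\eps^{-61},
\]
such that the control $F'$ leads to a state with $\Phi_+(x_0)=b$ and
\[
\|v_+-v_0\|\lessapprox(\eps+\kappa\vr)\sqrt Q,\qquad\|\Phi_+-\Phi\|_{H^1}\lessapprox\kappa .
\]
Moreover $\int_W|\Phi_+'-\Phi'|\le\eps^{21}$ for every window $W$.
\end{lem}

\begin{proof}
Choose $\lambda\in[\eps^{-61},2\eps^{-61}]$ with $\lambda\eps^2\in2\pi\mathbb Z$. For $|k|\le20\kappa$, define on $[0,\eps^2]$
\[
f(y)=\eps^{-1}\sqrt{|k|\lambda}\,e^{-i\sgn(k)\lambda y},\qquad G=i\sgn(k)\lambda^{-1}f,\qquad F=G-G(0).
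\]
Then $F'=G'=f$, the function $F$ has the stated properties, and
\begin{equation}\label{Gprop}
|G|\le\eps\sqrt Q,\qquad -iG\bar f=k\eps^{-2}.
\end{equation}
We argue by continuity under the assumptions $|V|\le\|\Phi\|_{L^\infty}+1$ and $\|v(\cdot,y)\|\le\|v_0\|+\vr\sqrt Q$. Write $u=f+w$ with $w=-i\int_{-D}^xVv$. Then
\[
|w|\lessapprox\vr\sqrt Q,\qquad|\dy V|\lessapprox|f|\vr\sqrt Q+\vr^2Q.
\]
An integration by parts gives
\[
v-v_0=-i[VG]_0^y+i\int_0^y(\dy V)G-i\int_0^yVw,
\]
and so $|v-v_0|\lessapprox(\eps+\kappa\vr)\sqrt Q$ by \eqref{Gprop}. Similarly,
\[
\int_0^yf\bar v=[G\bar v]_0^y-i\int_0^yGV(\bar f+\bar w).
\]
We insert this in the equation for $V$ and use \eqref{Gprop} to obtain
\begin{equation}\label{shift1}
\Big\|\dx V(\cdot,y)-\Phi'-k\eps^{-2}\int_0^yV\,dy'\Big\|\lessapprox\vr^2Q .
\end{equation}
Hence $\|V(\cdot,y)-\Phi\|_{H^1}\lessapprox\kappa$, and both assumptions are improved. The bound on windows also follows from \eqref{shift1}.

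Finally, \eqref{shift1} gives
\[
\Phi_+(x_0)-\Phi(x_0)=k\int_{-D}^{x_0}\Phi+O^*(\kappa^2+\vr^2Q).
\]
The left side is continuous in $k$ by Lemma \ref{lem:exist}. Its values at $k=\pm20\kappa$ have opposite signs and modulus at least $\kappa$. So $\Phi_+(x_0)=b$ for some $k$.
\end{proof}

Next we define the wave packet. Fix a nonzero $\chi\in C_c^\infty(0,1)$. For a window $W$ and $\xi=\pm\eps^{56}$, put $\eta=\eps^{34}/\xi$ and
\[
g(x)=c_g\,\chi\big(\eps^{-21}(x-x_W)\big)e^{i\eta x},\qquad p=i\eps^{-17}g',
\]
where $c_g>0$ is determined by $\|p\|^2=Q$. Note that $Q=\eps|\xi|$ and $|\eta|=\eps^{-22}$. We have
\begin{equation}\label{packet}
\|g'-i\eta g\|\lesssim\eps|\eta|\|g\|,\qquad\|g\|\lesssim\eps^{39}\sqrt Q,\qquad\|p'\|\lesssim\eps^{-22}\sqrt Q .
\end{equation}
The second control places $p$ in the window, when the potential there is about $\eps^2$.

\begin{lem}[Loading]\label{lem:load}
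Let $(v_0,\Phi)$ be admissible, with $\Phi=\eps^2(1+O(\eps))$ on $W$. There is a control $f$ of duration $L=\eps^{-54}$, with $\|f\|\lesssim\sqrt Q$, which leads to a state with
\[
N(v_+-p)\le N(v_0)+O^*(\eps\sqrt Q),\qquad\|\Phi_+-\Phi\|_{H^1}\le\eps^{29}.
\]
\end{lem}

\begin{proof}
We solve the linear Dirac equations with the potential $\Phi(x)$ backwards, from the data
\[
u^*(1,y)=0,\qquad v^*(x,L)=-\eps^{-2}p'/\Phi .
\]
This amounts to the autonomous equation $\dy v^*=\Phi\int_x^1\Phi v^*$ in $L^2(I)$. Therefore $(u^\circ,v^\circ)=\dy(u^*,v^*)$ solves the same system, with $u^\circ(1,y)=0$ and $v^\circ=-i\Phi u^*$. Since $u^*(x,L)=i\eps^{-2}p$, we have
\[
v^\circ(\cdot,L)=\eps^{-2}\Phi p=(1+O(\eps))p .
\]
By the backward form of \eqref{charge}, the norm $\|v^\circ(\cdot,y)\|$ is nondecreasing in $y$, $\|(u^\circ,v^\circ)\|_S\lesssim\sqrt Q$, and $\|u^*(x,\cdot)\|\le\|v^*(\cdot,L)\|\lesssim\eps^{-26}\sqrt Q$. Hence
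\[
\|v^\circ(\cdot,0)\|^2\le L^{-1}\|\Phi u^*\|^2_{L^2_{x,y}}\lessapprox\eps^2Q .
\]

Take $f=u^\circ(-D,\cdot)$, and let $(u,v,V)$ be the solution of \eqref{G}. By \eqref{apriori},
\[
\sup_y\|V(\cdot,y)-\Phi\|_{H^1}\lessapprox\vr^2\eps^{30},\qquad\|V-\Phi\|_{L^2_yL^\infty_x}\lessapprox\vr^2\eps^3 .
\]
Split $(u,v)$ into the two solutions of the linear equations with potential $V$ whose data are $(f,v^\circ(\cdot,0))$ and $(0,v_0-v^\circ(\cdot,0))$. By \eqref{forced}, the first differs from $(u^\circ,v^\circ)$ by $O^*(\vr^2\eps^3\sqrt Q)$ in $S$. By \eqref{weighted}, the $N$-norm of the second at $y=L$ is at most $N(v_0)+O^*(\eps\sqrt Q)$. This proves the lemma.
\end{proof}

The third control is $f=0$. When the potential in the window is about $\eps^{17}$, the packet leaves with frequency $\xi$ and changes $\Phi$ on its right.

\begin{lem}[Release]\label{lem:release}
Let $|z|\le\frac12$ and $W\subset[z,z+\eps^4]$. Let $(p+w,\Phi)$ be admissible, with $\Phi=\eps^{17}(1+O(\eps))$ on $W$. There are $\ell\le51\vr^4\xi^{-2}$ and $0\le d\lesssim\vr$ such that the zero control of duration $\ell$ leads to a state with
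\begin{gather}
N(v_+)^2+\tfrac12d^2Q\le(1+18\eps\one_{\xi>0})N(w)^2+O^*(\eps\vr Q),\label{rel1}\\
\|\Phi_+-\Phi+\sgn(\xi)\eps\cT_z\Phi\|_{L^\infty}\lessapprox\eps^2\vr^5+\eps\vr^3d,\label{rel2}\\
\|\Phi_+'-\Phi'\|\lessapprox\eps\vr^4.\label{rel3}
\end{gather}
\end{lem}

\begin{proof}
Put $\ell_1=\vr^4\xi^{-2}$. On $I\times[0,51\ell_1]$, the estimate \eqref{apriori} gives
\begin{equation}\label{rel0}
\|\dy V\|_{L^2_yL^\infty_x}\lessapprox\eps\vr^2|\xi|,\qquad\sup_y\|V(\cdot,y)-\Phi\|_{H^1}\lessapprox\eps\vr^4 .
\end{equation}
This proves \eqref{rel3} for any choice of $\ell$. Write $(u,v)=(u_1,v_1)+(u_2,v_2)$, where both terms solve the linear equations with potential $V$ and zero control, and
\[
v_1(\cdot,0)=ig'/\Phi=(1+O(\eps))p .
\]
Then $u_1(\cdot,0)=g$, the pair $(u_1,v_1)$ vanishes for $x<x_W$, and $\|v_2(\cdot,0)-w\|\lesssim\eps\sqrt Q$.

\emph{Step 1: the packet keeps its frequency and leaves.}
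Let $(\dot u,\dot v)=(\dy-i\xi)(u_1,v_1)$. The differentiation is legitimate because $v_1$ solves $\dy v_1=-V\int_{-D}^xVv_1$ in $L^2(I)$ and $\dy V\in L^2_yL^\infty_x$. We have $\dot u(-D,y)=0$ and
\begin{gather}
\dx\dot u=-iV\dot v-i(\dy V)v_1,\qquad\dy\dot v=-iV\dot u-i(\dy V)u_1,\label{dot}\\
\xi v_1=i\dot v-Vu_1.\label{slave}
\end{gather}
By \eqref{packet}, the function
\[
\dot v(\cdot,0)=\Phi^{-1}\big(i(\eps^{34}-\Phi^2)g+\xi(g'-i\eta g)\big)
\]
has norm $O(\eps|\xi|\sqrt Q)$. Thus \eqref{forced} and \eqref{rel0} give
\begin{equation}\label{dotbound}
\|(\dot u,\dot v)\|_S\lessapprox\eps\vr^2|\xi|\sqrt Q .
\end{equation}
By \eqref{charge} and the support of $u_1$, each interval $[y_0,y_0+\ell_1]$ contains a point $y$ with
\begin{equation}\label{pigeon}
\|u_1(\cdot,y)\|\le2\vr^{-2}|\xi|\,\|v_1(\cdot,y_0)\|.
\end{equation}
The norm $\|v_1(\cdot,y)\|$ is nonincreasing, so \eqref{slave} implies
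\[
\|v_1(\cdot,y_0+\ell_1)\|\lesssim\vr^{-2}\|v_1(\cdot,y_0)\|+|\xi|^{-1}\|(\dot u,\dot v)\|_S .
\]
We apply this fifty times and use $\vr^{-100}=\eps$. Then we choose $\ell\in[50\ell_1,51\ell_1]$ as in \eqref{pigeon}. This gives
\begin{equation}\label{exit}
\|v_1(\cdot,\ell)\|\lessapprox\eps\vr^2\sqrt Q,\qquad\|u_1(\cdot,\ell)\|\lessapprox\eps|\xi|\sqrt Q .
\end{equation}
From now on we work on $I\times[0,\ell]$. Define $d\ge0$ by $d^2Q=\int\|u_2(x,\cdot)\|^2d\pi(x)$. By \eqref{weighted},
\begin{equation}\label{dbound}
N(v_2(\cdot,\ell))^2+d^2Q=N(v_2(\cdot,0))^2,\qquad d\lesssim\vr,\qquad\|u_2\|_{L^2_{x,y}}\lessapprox d\sqrt Q .
\end{equation}

\emph{Step 2: proof of \eqref{rel1}.}
Write $\dy V=\Gamma+\Theta$, where
\[
\Gamma(x,y)=\int_{-D}^x\Re(u_1\bar v_2+u_2\bar v_1)\,dx'
\]
and $\Theta$ is the integral of the remaining source terms. The integrand in $\Gamma$ is supported in $[x_W,1]$, whose length is at most $\frac32$. So \eqref{charge}, \eqref{bil} and \eqref{dbound} give
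\begin{equation}\label{Gamma}
\|\dx\Gamma\|_{L^2_yL^1_x}\le3\sqrt Q\,\|v_2(\cdot,0)\|,\qquad\|\Theta\|_{L^2_yL^\infty_x}\lessapprox(1+\vr d)Q .
\end{equation}
From \eqref{dot} and the equations for $(u_2,v_2)$ we get the identity
\[
\dx\Re(i\dot u\bar u_2)+\dy\Re(i\dot v\bar v_2)=(\dy V)\,\dx\Gamma=\tfrac12\dx(\Gamma^2)+\Theta\,\dx\Gamma .
\]
We integrate it over $[-D,x]\times[0,\ell]$ and then against $d\pi(x)$. The result is
\begin{align*}
\Re\langle i\dot v,v_2\rangle_\omega\big|_{y=\ell}
={}&\frac12\int\|\Gamma(x,\cdot)\|^2d\pi+\Re\langle i\dot v,v_2\rangle_\omega\big|_{y=0}\\
&-\int\!\!\int_0^\ell\Re(i\dot u\bar u_2)\,dy\,d\pi+\iint\omega\,\Theta\,\dx\Gamma\,dx\,dy .
\end{align*}
After division by $|\xi|Q$, the last three terms are $O(\eps\vr)$, $O^*(\eps\vr^2d)$ and $O^*(\eps\vr+\eps\vr^2d)$. Here we used the bound on $\dot v(\cdot,0)$, \eqref{dotbound} and \eqref{Gamma}, in this order. By \eqref{exit}, $\langle Vu_1,v_2\rangle_\omega|_{y=\ell}=O^*(\eps\vr|\xi|Q)$. Hence \eqref{slave} gives
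\[
2\Re\langle v_1,v_2\rangle_\omega\big|_{y=\ell}=\frac1\xi\int\|\Gamma(x,\cdot)\|^2d\pi+O^*(\eps\vr+\eps\vr^2d)Q .
\]
The first term on the right is nonpositive if $\xi<0$. If $\xi>0$, it is at most $18\eps N(v_2(\cdot,0))^2$, by \eqref{Gamma} and $\pi(I)=2$.

We now expand $N(v_1+v_2)^2$ at $y=\ell$ and use \eqref{exit} and \eqref{dbound}. Since
\[
O^*(\eps\vr^2d)\le\tfrac12d^2+O^*(\eps^2\vr^4),\qquad N(v_2(\cdot,0))^2\le N(w)^2+O(\eps\vr Q),
\]
we obtain \eqref{rel1}.

\emph{Step 3: proof of \eqref{rel2}.}
The difference $\Phi_+(x)-\Phi(x)$ is the integral of the source over $[-D,x]\times[0,\ell]$. The terms $-\nu V+h$ contribute $O^*(\eps^5)$. For the other terms we use $Q\sqrt\ell\lesssim\eps\vr^2$. By \eqref{dbound},
\[
\iint|u_2||v|\le\|u_2\|_{L^2_{x,y}}\sqrt\ell\,\|v\|_{L^\infty_yL^2_x}\lessapprox\eps\vr^3d .
\]
For $u_1\bar v_2$ we use the identity
\[
i\xi u_1\bar v_2=\dy(u_1\bar v_2)-\dot u\bar v_2-iVu_1\bar u_2 .
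\]
By \eqref{packet} and \eqref{exit}, the boundary terms contribute $O^*(\eps^{40}\vr)$. By \eqref{dotbound} and \eqref{dbound}, the other two terms contribute $O^*(\eps^2\vr^5)$ and $O^*(\eps d)$.

It remains to consider
\[
\Re(u_1\bar v_1)=-\xi^{-1}V|u_1|^2+\xi^{-1}\Re(u_1\ol{i\dot v}).
\]
The last term contributes $O^*(\eps^2\vr^4)$ by \eqref{dotbound}. Replacing $V$ by $\Phi$ in the first term costs $O^*(\eps^2\vr^4)$ by \eqref{rel0}. By \eqref{charge} and \eqref{exit}, the quantity $\|u_1(x,\cdot)\|^2$ is zero on the left of $W$, at most $2Q$ on $W$, and $(1+O^*(\eps))Q$ on the right of $W$. So the first term contributes $-(Q/\xi)\cT_z\Phi(x)+O^*(\eps^2\vr^4)$. This proves \eqref{rel2}.
\end{proof}

\subsection{Amplification from a zero of the potential}
We now combine the three controls. Let $K_-=\max(-K,0)$.

\begin{prop}\label{prop:amp}
Let $B\ge1$ and $K\ne0$, and let $\eps$ be small in terms of $B$ and $K$. Let $(v_0,\Phi)$ be a state with
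\[
\|\Phi\|_{L^\infty}\le B,\qquad\|\Phi'\|\le B\vr^5,\qquad\|v_0\|\le B\vr\sqrt Q .
\]
Suppose that $|z|\le\frac12$, $\Phi(z)=0$ and $|\int_{-D}^z\Phi|\ge\frac14$. Then there are $\ell\le\eps^{-114}$ and a control $f\in C_c^\infty(0,\ell)$, with $\|f\|_{\dot H^{-a}}\le\eps^{1/7}$, which leads to a state with
\begin{gather*}
\|\Phi_+-E_{z,K}\Phi\|_{L^\infty}\le\eps^{1/3},\qquad\|\Phi_+'-\Phi'\|\le2\vr^5,\\
\|v_+\|\le2e^{9K_-}\big(\|v_0\|+\vr\sqrt Q\big).
\end{gather*}
\end{prop}

\begin{proof}
Let $n=\lfloor|K|/\eps\rfloor$, $\xi=-\sgn(K)\eps^{56}$ and $\mathcal A=1+\sgn(K)\eps\cT_z$. On $L^\infty(I)$ we have $\|\cT_z\|\le2$. So the powers $\mathcal A^j$ with $j\le n$ are uniformly bounded, and $\mathcal A^n=E_{z,K}+O(\eps)$. Starting from $(v_0,\Phi_0)=(v_0,\Phi)$, we construct states $(v_j,\Phi_j)$ for $j\le n$, and numbers $d_j$, such that
\begin{equation}\label{induct}
\begin{gathered}
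\|\Phi_j-\mathcal A^j\Phi\|_{L^\infty}\le\eps^{2/5},\qquad\|\Phi_j'-\Phi'\|\le\vr^5,\\
N(v_j)^2+\tfrac12Q\sum_{i<j}d_i^2\le e^{18K_-}\big(N(v_0)^2+\vr^2Q\big).
\end{gathered}
\end{equation}
Assume that this holds up to some $j<n$. Then $(v_j,\Phi_j)$ is admissible, with constants depending only on $B$ and $K$. Since $\mathcal A^j\Phi=\Phi$ on $[-D,z]$, we have $|\int_{-D}^z\Phi_j|\ge\frac15$ and
\[
\kappa_j:=|\Phi_j(z)|+\eps^2\vr^5\le2\eps^{2/5}.
\]
By the Cauchy-Schwarz inequality, $\int_z^{z+\eps^4}|\Phi_j'|\lesssim\eps^2\vr^5$. The interval $[z,z+\eps^4]$ contains $\lfloor\eps^{-17}\rfloor$ nonoverlapping windows. So one of them, $W$, satisfies
\[
\int_W|\Phi_j'|\le\eps^{18},\qquad|\Phi_j(x_W)|\lesssim\kappa_j .
\]
We apply four controls in succession:
\begin{enumerate}
\item Lemma \ref{lem:shift} with $x_0=x_W$, $b=\eps^2$ and $\kappa\sim\kappa_j$;
\item Lemma \ref{lem:load}, with the packet $p$ determined by $W$ and $\xi$;
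\item Lemma \ref{lem:shift} with $x_0=x_W$, $b=\eps^{17}$ and $\kappa\sim\kappa_j$;
\item Lemma \ref{lem:release}.
\end{enumerate}
After each of the first three controls the state is admissible, the potential is within $O^*(\kappa_j)$ of $\Phi_j$ in $H^1$, and its variation on $W$ is at most $2\eps^{18}$. Hence the hypotheses of each lemma hold when it is applied. After the third control the state has the form $(p+w,\Phi_j^\sharp)$, with
\[
N(w)\le N(v_j)+O^*(\eps+\kappa_j\vr)\sqrt Q,\qquad|\Phi_j^\sharp(z)|\lesssim\eps^2\vr^5 .
\]
The last bound holds because $\Phi_j^\sharp(x_W)=\eps^{17}$, $|x_W-z|\le\eps^4$ and $\|(\Phi_j^\sharp)'\|\lesssim\vr^5$.

Let $(v_{j+1},\Phi_{j+1})$ and $d_j$ be given by the fourth control, and put $e_j=\eps^2\vr^5+\eps\vr^3d_j$. Since $\cT_z\Phi_j^\sharp$ vanishes at $z$, Lemma \ref{lem:release} yields $\kappa_{j+1}\lessapprox e_j$ and
\begin{gather*}
\|\Phi_{j+1}-\mathcal A\Phi_j\|_{L^\infty}\lessapprox\kappa_j+e_j,\qquad
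\|\Phi_{j+1}'-\Phi_j'\|\lessapprox\kappa_j+\eps\vr^4,\\
N(v_{j+1})^2+\tfrac12d_j^2Q\le(1+18\eps\one_{K<0})N(v_j)^2+O^*(\eps\vr+\kappa_j\vr^2)Q .
\end{gather*}
By \eqref{induct} and $d_j\lesssim\vr$ we have $\sum_{i\le j}d_i^2\lesssim\vr^2$. Also $\kappa_0=\eps^2\vr^5$ and $j\lesssim\eps^{-1}$. The Cauchy-Schwarz inequality then gives
\begin{equation}\label{sum}
\sum_{i\le j}(\kappa_i+e_i)\lessapprox\eps^{1/2}\vr^4=\eps^{0.46}.
\end{equation}
Summed over $i\le j$, the errors in the three recursive inequalities are $O^*(\eps^{0.46})$, $O^*(\vr^4)$ and $O^*(\vr Q)$. This proves \eqref{induct} for $j+1$.

Let $f$ be the concatenation of all these controls. Its duration is $O(n\vr^4\xi^{-2})$, which is less than $\eps^{-114}$. By \eqref{cost}, each loading control has $\dot H^{-a}$ norm $O(\sqrt{LQ})=O(\eps^{3/2})$, so their sum has norm $O(\eps^{1/2})$. The shift controls add up to $F'$, where $F$ is a sum of $H^1$ functions with disjoint supports. By \eqref{cost} and \eqref{sum},
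\[
\|F'\|_{\dot H^{-a}}^2\lesssim\eps^{-61(1-2a)}\sum_{j<n}\kappa_j\lessapprox\eps^{0.338}.
\]
Thus all the conclusions hold for $f$ with strict inequalities. By Lemma \ref{lem:exist} and \eqref{cost}, they remain true when $f$ is replaced by a sufficiently close function in $C_c^\infty(0,\ell)$.
\end{proof}

\subsection{Reproduction on a smaller scale}
The constants $\delta_0$ and $B_0$ in the next definition are absolute. They are fixed in the proof of Proposition \ref{prop:cycle}.

\begin{dfn}
A state $(v_0,\Phi)$ on $[-D,1]$ is \emph{$\eps$-prepared} if $D\le\eps^{-\sigma}$ and
\begin{gather}
|\Phi(x)-x|\le\delta_0\quad\text{for }|x|\le1,\label{P1}\\
\|\Phi\|_{L^\infty}\le B_0,\qquad-B_0\le\int_{-D}^{-1}\Phi\le0,\label{P2}\\
\|\Phi'\|\le\vr^5,\qquad\|v_0\|\le\vr\sqrt Q.\label{P3}
\end{gather}
\end{dfn}

\begin{prop}\label{prop:cycle}
There are absolute constants $\delta_0\in(0,\frac1{100})$, $B_0\ge3$, $\theta\in(0,\frac1{10})$ and $\eps_*>0$ with the following property. Let $\eps\le\eps_*$, assume \eqref{standing}, and let $(v_0,\Phi)$ be $\eps$-prepared. Then there are $\ell\le3\eps^{-114}$, a control $f\in C_c^\infty(0,\ell)$ with $\|f\|_{\dot H^{-a}}\le3\eps^{1/7}$, and numbers $x_*\in[0.4,0.6]$ and $A\le-2$, such that
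\begin{equation}\label{newstate}
\big(A^{-1}\theta^{1/2}v_+(x_*+\theta x),\ A^{-1}\Phi_+(x_*+\theta x)\big),\qquad-\frac{D+x_*}\theta\le x\le1,
\end{equation}
is an $\eps|A|^{-1/60}$-prepared state.
\end{prop}

\begin{proof}
We choose constants in the following order: a small $\delta$, then small $\delta_1$ and $\delta_0$, then a small $\theta_0$ and $B_0=\theta_0^{-2}$, then a large $K$, and finally $\eps_*$. In this proof the constants in $O(\delta)$, $O(\delta_0)$ and $O(\theta_0)$ are absolute. The symbol $o(1)$ refers to $K\to\infty$, with $\eps$ small in terms of $K$.

Let $\mathcal B(\zeta)=\sum_{n\ge0}\zeta^n/(n!)^2$. For $t\ge0$ put $\cK_K(t)=K\mathcal B'(Kt)$, and put $\cK_K(t)=0$ for $t<0$. Summing the exponential series gives
\begin{equation}\label{kernel}
E_{z,K}\Phi(x)=\Phi(x)+\int_z^1\cK_K(x-x')\Phi(x')\,dx'.
\end{equation}
For $K>0$ the kernel is nonnegative and nondecreasing. We have $\mathcal B^{(j)}(\zeta)=\zeta^{-j/2}I_j(2\sqrt\zeta)$, and the modified Bessel functions satisfy $I_j(t)=(1+o(1))e^t/\sqrt{2\pi t}$ as $t\to\infty$ (see \cite{Wa}). Hence, uniformly for $\frac1{10}\le t\le1$,
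\begin{equation}\label{asym}
\log\cK_K(t)=2\sqrt{Kt}+O(\log K),\qquad\cK_K^{(j)}(t)=(1+o(1))(K/t)^{j/2}\cK_K(t)
\end{equation}
for $j=-1,1,2$. Here and below, the superscript $(-1)$ denotes the primitive which vanishes on the far left.

\emph{Step 1: creation of a second zero.}
Let $\jmath=3.83\ldots$ be the first positive zero of the Bessel function $J_1$. The second zero, $7.01\ldots$, exceeds $\sqrt3\,\jmath$. The function $P_1=E_{0,-\jmath^2}x$ equals $x$ for $x\le0$ and $\jmath^{-1}\sqrt x\,J_1(2\jmath\sqrt x)$ for $x>0$. Therefore
\[
P_1>0\ \text{ on }(0,\tfrac14),\qquad P_1<0\ \text{ on }(\tfrac14,\tfrac34],\qquad|P_1(x)|\le|x| .
\]
Choose $\delta_1<\frac1{100}$ so that $|P_1|\ge3\delta_1$ at all points of $[-1,\frac34]$ whose distance from $\{0,\frac14\}$ is at least $\delta$.

By \eqref{P1} and \eqref{P2}, $\Phi$ has a zero $z_1\in[-\delta_0,\delta_0]$, and $\int_{-D}^{z_1}\Phi\le-\frac14$. Apply Proposition \ref{prop:amp} at $z_1$ with the parameter $-\jmath^2$, and call the new potential $G$. On $[-D,-1]$ we have $G=\Phi+O(\eps^{1/3})$, and on $[-1,1]$ we have $G=P_1+O(\delta_0)$. We fix $\delta_0$ so that $|G-P_1|\le\delta_1$ on $[-1,1]$. It follows that
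\begin{equation}\label{intG}
\int_{-D}^xG\le-0.4\qquad\text{for }-\delta\le x\le\tfrac14+\delta .
\end{equation}

\emph{Step 2: two amplifications.}
Let $z_2$ be the largest zero of $G$ in $[\frac14-\delta,\frac14+\delta]$. Apply Proposition \ref{prop:amp} at $z_2$ with the parameter $K$, and call the new potential $G_2$. It equals $G+O(\eps^{1/3})$ on $[-D,z_2]$. Let $z_3$ be the largest zero of $G_2$ in $[-\delta,\delta]$, and apply Proposition \ref{prop:amp} at $z_3$ with the parameter $K$. Both applications are allowed by \eqref{intG}.

The concatenation of the three controls has the required duration and norm. The final state $(v_+,\Phi_+)$ satisfies
\begin{equation}\label{after}
\|\Phi_+'\|\le7\vr^5,\qquad\|v_+\|\le C_1\vr\sqrt Q .
\end{equation}
The constant $C_1$ is absolute, because the only negative parameter used was $-\jmath^2$.

The operators $\cT_{z_3}$ and $\cT_{z_2}$ agree on functions supported in $[z_2,1]$. Hence
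\[
\Phi_+=E_{z_3,K}(\one_{x\le z_2}G_2)+E_{z_2,2K}(\one_{x>z_2}G)+O_K(\eps^{1/3}).
\]
Define
\begin{align*}
F_1(x)&=\int_{z_3}^{3\delta}\cK_K(x-x')G_2(x')\,dx',\\
F_2(x)&=-\int_{z_2}^{1/4+3\delta}\cK_{2K}(x-x')G(x')\,dx'.
\end{align*}
By the choice of $z_3$ and $z_2$, the weights $G_2$ and $-G$ in these integrals lie between $0$ and $2$. They are at least $\delta_1$ on $[\delta,2\delta]$ and on $[\frac14+\delta,\frac14+2\delta]$, respectively. So $F_1$ and $F_2$ are nonnegative and nondecreasing. By \eqref{kernel},
\begin{gather*}
\Phi_+=G+F_1-F_2+R,\\
|R(x)|\le2\cK_K(x-3\delta)+2\cK_{2K}(x-\tfrac14-3\delta)+O_K(\eps^{1/3}).
\end{gather*}
For $x\in[0.4,0.6]$ we have $F_1(x)\ge\delta\delta_1\cK_K(x-2\delta)$ and $F_2(x)\ge\delta\delta_1\cK_{2K}(x-\frac14-2\delta)$. Using \eqref{asym}, \eqref{P2} and $D\eps^{1/3}\to0$, we find $c=c(\delta)>0$ such that, for these $x$ and large $K$,
\begin{equation}\label{rem}
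\sup_{[-D,x]}|G+R|+\Big|\int_{-D}^x(G+R)\Big|\le e^{-c\sqrt K}(F_1+F_2)(x).
\end{equation}

\emph{Step 3: the new zero.}
By \eqref{asym}, on $[0.4,0.6]$,
\[
\log F_1=2\sqrt K\big(\sqrt x+O(\delta)\big),\qquad\log F_2=2\sqrt K\big(\sqrt{2x-1/2}+O(\delta)\big).
\]
Hence $F_1(x_*)=F_2(x_*)=:F_*$ at some point $x_*=\frac12+O(\delta)$, and $F_*\ge e^{1.3\sqrt K}$. Put $\Omega=\sqrt{2K}$ and $\theta=\theta_0/\Omega$. For $|x-x_*|\le\theta$ and $j=-1,1,2$, the second relation in \eqref{asym} gives
\[
F_1^{(j)}=(1+O(\delta))\Omega^jF_1,\qquad F_2^{(j)}=(1+O(\delta))(2\Omega)^jF_2 .
\]
In particular, $F_1$ and $F_2$ both equal $(1+O(\theta_0))F_*$ on this interval. Define
\[
A=\theta(F_1-F_2)'(x_*)=-(1+O(\delta))\theta_0F_* .
\]
Then $|A|\ge e^{\sqrt K}$ for large $K$. We check that \eqref{newstate} is prepared.

By Taylor's formula and \eqref{rem},
\[
A^{-1}\Phi_+(x_*+\theta x)=x+O(\theta_0)+o(1)\qquad\text{for }|x|\le1 .
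\]
This gives \eqref{P1} if $\theta_0$ is small in terms of $\delta_0$. By monotonicity and \eqref{rem}, $|\Phi_+|\le3F_*$ on $[-D,x_*+\theta]$, so the new potential is bounded by $4/\theta_0\le B_0$. The relations with $j=-1$ and \eqref{rem} give
\[
\frac1{A\theta}\int_{-D}^{x_*-\theta}\Phi_+=-\theta_0^{-2}\big(\tfrac12+O(\delta)+O(\theta_0)+o(1)\big)\in[-B_0,0].
\]
This proves \eqref{P2}.

Let $\tilde\eps=\eps|A|^{-1/60}$. By \eqref{after}, for large $K$ the derivative of the new potential has norm at most $7\vr^5/|A|\le\tilde\eps^{-1/20}$. Since $\vr\sqrt Q=\eps^{28.49}$, the new spinor has norm at most
\[
C_1|A|^{-1}\eps^{28.49}\le|A|^{-1/2}\eps^{28.49}\le\tilde\eps^{\,28.49}.
\]
This proves \eqref{P3}. Finally, $2/\theta=O(\theta_0^{-1}\sqrt K)\le|A|^{\sigma/60}$ for large $K$, so $(D+x_*)/\theta\le\tilde\eps^{-\sigma}$.
\end{proof}

\subsection{Lower bound of $\phi$ and conclusion}\label{sec:end}
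We return to \eqref{null} and to the original meaning of $(t,x)$. Rescaled variables now carry a prime.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The scalar data.}
Let $T_0=\min(\tau,1)/10$ and $\alpha_0=3T_0$, and let $\mu_0$ be large. Fix an odd function $P\in C_c^\infty(-2,2)$ which is the identity on $[-1,1]$ and satisfies $0\le P\le2$ on $[0,2]$. Let $\varphi$ be the smooth solution of the linear characteristic problem
\[
\partial_\alpha\partial_\beta\varphi+M^2\varphi=0,\qquad\varphi|_{\beta=0}=\mu_0P\big((\alpha-\alpha_0)/T_0\big),\qquad\varphi|_{\alpha=0}=0 .
\]
It vanishes for $\alpha\le T_0$. Let $(\phi_0,\phi_1)$ be the Cauchy data of $m\cos(Mt)+\varphi$ at $t=0$, multiplied by a cutoff equal to $1$ on $[-2,2]$. Then $(\phi_0,\phi_1)=(m,0)$ on $[-2,0]$.

For $f\in C_c^\infty(0,1)$, let $(\psi,\phi)$ be the global smooth solution of \eqref{DKG} with these scalar data and with
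\begin{equation}\label{spinordata}
\psi(0,x)=\tfrac12f(-x/2)\begin{pmatrix}1\\-1\end{pmatrix}.
\end{equation}
On the rectangle $-1\le\alpha\le1$, $0\le\beta\le1$, define $(u,v,V)$ from $(\psi,\phi)$ where $t\ge0$, and set $(u,v,V)=(f(\beta),0,0)$ where $t<0$. Then $u$ and $v$ are continuous, $V$ is $C^1$, and they solve
\begin{equation}\label{physG}
\partial_\alpha u=-iVv,\quad\partial_\beta v=-iVu,\quad\partial_\alpha\partial_\beta V=\Re(u\bar v)-M^2V-M^2m\one_{\alpha+\beta>0}
\end{equation}
with $(u,V)=(f,0)$ on $\alpha=-1$. By finite speed of propagation, the state on $\beta=0$ does not depend on $f$. It is
\[
v=0,\qquad V=\mu_0P\big((\alpha-\alpha_0)/T_0\big)+m(\cos(M\alpha)-1)\one_{\alpha>0}.
\]
This is a problem of the form \eqref{G}. By the uniqueness in Lemma \ref{lem:exist}, it suffices to construct controls for \eqref{physG}.

\emph{The iteration.}
Given $\alpha_k$, $\beta_k$, $T_k>0$ and a real number $\mu_k\ne0$, we rescale by
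\begin{gather*}
\alpha=\alpha_k+T_kx',\qquad\beta=\beta_k+\frac{y'}{\mu_k^2T_k},\\
V=\mu_kV',\qquad u=\mu_k^2T_k^{1/2}u',\qquad v=\mu_kT_k^{-1/2}v'.
\end{gather*}
On $-1\le\alpha\le\alpha_k+T_k$, this turns \eqref{physG} into \eqref{G} with
\[
D=D_k=(1+\alpha_k)/T_k,\qquad\nu=M^2\mu_k^{-2},\qquad|h|\le M^2m|\mu_k|^{-3}.
\]
Put $\eps_k=|\mu_k|^{-1/60}$. The conditions on $\nu$ and $h$ in \eqref{standing} hold when $|\mu_k|$ is large. For $k=0$ and $\beta_0=0$, the rescaled state is $(0,P+O(\mu_0^{-1}))$, with the error measured in $W^{1,\infty}$, and $D_0$ does not depend on $\mu_0$. So this state is $\eps_0$-prepared if $\mu_0$ is large.

Suppose that the control has been defined on $(0,\beta_k)$, and that the rescaled state at $\beta_k$ is $\eps_k$-prepared. Proposition \ref{prop:cycle} provides a control which, in the original variables, is a function $f_k\in C_c^\infty(\beta_k,\beta_{k+1})$. With
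\[
\alpha_{k+1}=\alpha_k+T_kx_*,\qquad T_{k+1}=\theta T_k,\qquad\mu_{k+1}=A\mu_k,
\]
the rescaled state at $\beta_{k+1}$ is exactly \eqref{newstate}. So it is $\eps_{k+1}$-prepared, and the induction continues.

The intervals $[\alpha_k-T_k,\alpha_k+T_k]$ are nested in $[2T_0,4T_0]$. We have $\eps_{k+1}\le2^{-1/60}\eps_k$ and $T_k^{-1}\le D_k\le\eps_k^{-\sigma}$. Therefore
\begin{align*}
\beta_{k+1}-\beta_k&\le3\eps_k^{-114}\mu_k^{-2}T_k^{-1}\le3\eps_k^5,\\
\|f_k\|_{\dot H^{-a}}&\le3|\mu_k|^{1-2a}T_k^{-a}\eps_k^{1/7}\le3\eps_k^{1/7-0.12-\sigma}\le3\eps_k^{1/50}.
\end{align*}
Both bounds are summable, and the sums tend to zero as $\mu_0\to\infty$. We take $\mu_0$ so large that $\beta_*=\lim\beta_k<T_0$. The series $f=\sum_kf_k$ converges in $\dot H^{-a}$. Its sum is supported in $[0,\beta_*]$ and is smooth away from $\beta_*$.

Define $\psi_0$ and $\psi_0^{(k)}$ by \eqref{spinordata}, from $f$ and from $\sum_{j<k}f_j$ respectively. Then $\psi_0^{(k)}\to\psi_0$ in $\dot H^{-a}\subset H^{-a}$, and $\|\psi_0\|_{H^{-a}}<\tau$ if $\mu_0$ is large.

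\emph{The lower bound.}
For the $k$-th solution, the rescaled state at $\beta_k$ is $\eps_k$-prepared, and the control vanishes after $\beta_k$. By \eqref{apriori} and \eqref{P1},
\[
|V'|\ge\tfrac13\qquad\text{for }-1\le x'\le-\tfrac12,\quad0\le y'\le\eps_k^{-112}.
\]
Put $b_k=\eps_k^8/T_k$, which is at most $T_k/2$. In the original variables, $|\phi^{(k)}|\ge|\mu_k|/4$ on the rectangle
\[
\alpha_k-T_k\le\alpha\le\alpha_k-T_k/2,\qquad\beta_k\le\beta\le\beta_k+b_k .
\]
Let $t_k=\alpha_k-T_k/2+\beta_k\in(0,\tau)$. The line $t=t_k$ meets this rectangle in an interval of length $2b_k$. Hence
\[
\|\phi^{(k)}(t_k)\|_{L^2}^2\ge\tfrac18\mu_k^2b_k\ge\tfrac18\eps_k^{-112}\to\infty,
\]
which proves (i).

Now let $(s,r)$ be as in (ii). The data $(\psi_0^{(k)},\phi_0,\phi_1)$ converge to $(\psi_0,\phi_0,\phi_1)$ in $\mathcal H^{s,r}$. If $T^*>\tau$, continuous dependence implies that $\phi^{(k)}$ is bounded in $C([0,\tau];H^r)$. Since $r>0$, this contradicts (i).
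\end{proof}

\begin{proof}[Proof of Corollary \ref{dense}]
When $m=M=0$, the system is invariant under
\[
(\psi,\phi)\mapsto\big(\lambda^{3/2}\psi(\lambda t,\lambda x),\ \lambda\phi(\lambda t,\lambda x)\big).
\]
Apply this to the solutions in Theorem \ref{main} with $\tau=1$. As $\lambda\to0$, the rescaled limiting data tend to zero in $\dot H^{-a}\times H^1\times L^2$, and hence in $\mathcal H^{s,r}$. Property (i) persists, with times less than $1/\lambda$. For fixed $\lambda$, all the approximating data are supported in one compact set.

Given any datum in $C_c^\infty$, add to it a distant translate of these rescaled data. If the translation is large enough, the two smooth solutions have disjoint supports up to time $1/\lambda$, so their sum is a solution. Thus (i) holds for the sum, and $T^*\le1/\lambda$ follows as before. Since $C_c^\infty$ data are dense in $\mathcal H^{s,r}$, the proof is complete.
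\end{proof}

\end{document}
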